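\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Spectral Heat Content and the Range of a L\'evy Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grzywny, Park and Song on the spectral heat content of an arbitrary open subset of $\R$ of finite measure, for symmetric L\'evy processes whose exponent is regularly varying of index $\alpha\in(1,2]$. For a finite union of intervals, the heat lost along a short path is exactly a linear combination of the diameter and the Lebesgue measure of its range. Both have explicit means at an exponential time, so the theorem follows from dominated convergence and Karamata's theorem, with constants in closed form. We also treat the Cauchy process and processes of bounded variation.
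\end{abstract}

\maketitle

\section{Introduction}

Consider a L\'evy process $\bX=(X_t)_{t\ge0}$ in $\R^d$ and a nonempty open set $\Omega$ of finite Lebesgue measure $|\Omega|$. With $\tau_\Omega=\inf\{t>0:X_t\notin\Omega\}$, the spectral heat content of $\Omega$ is
$$
Q_\Omega(t)=\int_\Omega\PP_x(\tau_\Omega>t)\,\ud x .
$$
We are interested in the heat loss $|\Omega|-Q_\Omega(t)$ as $t\to0$.

Acu\~na Valverde \cite{AV} determined its order and leading constant for symmetric stable processes on an interval. Grzywny, Park and Song \cite[Theorem 4.2]{GPS} did so for all open subsets of $\R$ of finite measure and all symmetric processes with exponent regularly varying of index $\alpha\in(1,2]$. Their proof studies each boundary point separately. It uses a functional limit theorem, the convergence of hitting times of points, Pruitt's maximal inequality and a comparison of Pruitt's function with the exponent. Bounded $C^{1,1}$ sets were later treated in \cite{PS,KP,LP,Sar}, and fractal sets, for stable processes, in \cite{PX}. Among these works, Sarkar's \cite{Sar} is the closest to ours in method. He works with a functional of the whole path, expresses the answer through the expected supremum, and controls errors by a higher moment. However, the $C^{1,1}$ condition excludes components with a common end point, and these are responsible for one of the two terms in the theorem of \cite{GPS}.

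Our aim is a simpler proof of that theorem in its full generality. We integrate over the starting point before taking expectations. The geometry then reduces to a deterministic identity, and two means remain to be computed, those of the diameter and of the measure of the range. The formulas for them are classical. The first is due to Kac \cite{Kac}, see also \cite{Sp56}. The second belongs to the potential theory of points, see \cite[Chapter II]{Ber}, and the link between heat flow and the volume swept out by a path goes back to Spitzer \cite{Sp64}. Both formulas have proofs of a few lines, which we include. What we add is the reduction to them. Apart from Doob's inequality, the strong Markov property and Fourier inversion, the proof uses only three textbook facts about regular variation. It needs no weak convergence and no estimate of hitting probabilities.

The paper is arranged as follows. Section \ref{sec:pre} fixes the notation and states the facts just mentioned. In Section \ref{sec:ubv} we prove the main result, Theorem \ref{thm:main}, and apply the same reduction to the Cauchy process. Section \ref{sec:bv}, which is independent of Section \ref{sec:ubv}, gives a direct proof of the results of \cite{GPS} for processes of bounded variation. Section \ref{sec:ex} contains two examples.

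\section{Preliminaries}\label{sec:pre}

All processes have c\`adl\`ag paths and start from $0$ under $\PP$. We write $\ee_\lambda$ for an exponential time of rate $\lambda$, independent of everything else. For a process $\bZ$ in $\R$ put
$$
\overline Z_t=\sup_{s\le t}Z_s,\qquad K^{\bZ}_t=\{Z_s:0\le s\le t\},\qquad D^{\bZ}_t=\operatorname{diam}K^{\bZ}_t .
$$
The closure of $K^{\bZ}_t$ adds only left limits at jump times, which are countably many. Thus $K^{\bZ}_t$ is a Borel set with the same measure as its closure.

For a bounded Borel set $K\subset\R$ containing $0$, call a point $x\in\Omega$ \emph{lost} if $x+K\not\subset\Omega$, and let $\Lambda(K)$ be the Lebesgue measure of the set of lost points. (This set is analytic, hence measurable.) Since $\Omega^c$ is closed and paths are right continuous, Fubini's theorem gives
\begin{equation}\label{eq:loss}
|\Omega|-Q_\Omega(t)=\EE\,\Lambda(K^{\bX}_t).
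\end{equation}

Let $\bX$ be a symmetric L\'evy process in $\R$, so that $\EE e^{i\xi X_t}=e^{-t\psi(\xi)}$ with
$$
\psi(\xi)=a\xi^2+\int_\R(1-\cos\xi y)\,\nu(\ud y).
$$
Let $\bY$ be obtained from $\bX$ by deleting the jumps of absolute value greater than $1$. These jumps are independent of $\bY$ and occur at the rate $m=\nu(\{|y|>1\})<\infty$. The process $\bY$ is a martingale with $\EE Y_t^2=\sigma^2t<\infty$, and its exponent $\varphi$ satisfies
\begin{equation}\label{eq:phi}
0\le\psi-\varphi\le2m,\qquad 0\le\varphi(\xi)\le\sigma^2\xi^2/2 .
\end{equation}
The two processes agree on $[0,t]$ with probability $e^{-mt}$ (the same coupling is used in \cite[Section 5]{GPS}). From this, \eqref{eq:loss} and Doob's inequality,
\begin{equation}\label{eq:trunc}
\big|\,|\Omega|-Q_\Omega(t)-\EE\,\Lambda(K^{\bY}_t)\big|\le m|\Omega|t,
\qquad
\EE\big[(D^{\bY}_t)^2\big]\le4\,\EE\sup_{s\le t}Y_s^2\le16\sigma^2t .
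\end{equation}

Let $\mathcal R_\rho$ be the class of functions regularly varying at infinity with index $\rho$, and let $\psi^{-1}(\lambda)=\inf\{s\ge0:\sup_{[0,s]}\psi\ge\lambda\}$. We quote the following from \cite{BGT}.
\begin{itemize}
\item[(R1)] (Theorems 1.5.3 and 1.5.12.) If $\psi\in\mathcal R_\alpha$ with $\alpha>0$, then $\psi^{-1}\in\mathcal R_{1/\alpha}$ and $\psi(\psi^{-1}(\lambda))/\lambda\to1$ as $\lambda\to\infty$.
\item[(R2)] (Potter's bounds, Theorem 1.5.6.) If $g\in\mathcal R_\alpha$ and $\beta<\alpha<\beta'$, there is $x_0>0$ such that $\frac12(v/u)^\beta\le g(v)/g(u)\le2(v/u)^{\beta'}$ for $v\ge u\ge x_0$.
\item[(R3)] (Karamata's theorem, Theorem $1.7.1'$.) Let $U\ge0$ be nondecreasing on $[0,\infty)$ and let $g\in\mathcal R_\rho$ with $\rho>0$. If $g(\lambda)\,\EE U(\ee_\lambda)\to c\in(0,\infty)$ as $\lambda\to\infty$, then $g(1/t)U(t)\to c/\Gamma(1+\rho)$ as $t\to0$.
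\end{itemize}

\section{Processes of unbounded variation in $\R$}\label{sec:ubv}

In this section $\Omega\subset\R$. As in \cite{GPS}, let $\partial^{ad}\Omega$ be the set of points that are end points of two different components of $\Omega$. Let $B$ be the number of these points, and let $A$ be the number of components of $\tilde\Omega=\Omega\cup\partial^{ad}\Omega$. Each point of $\partial^{ad}\Omega$ joins exactly two components of $\Omega$. Hence $A+B=\infty$ if and only if $\Omega$ has infinitely many components.

\subsection{Regularly varying exponents}

Let $\bS$ be the symmetric stable process with exponent $|\xi|^\alpha$, and let $T_u=\inf\{t>0:S_t=u\}$. The following is our main result.

\begin{theorem}[{\cite[Theorem 4.2]{GPS}}]\label{thm:main}
Let $\bX$ be a symmetric L\'evy process in $\R$ with $\psi\in\mathcal R_\alpha$, $\alpha\in(1,2]$, and let $\Omega\subset\R$ be open with $|\Omega|<\infty$. Then
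$$
\lim_{t\to0}\psi^{-1}(1/t)\big(|\Omega|-Q_\Omega(t)\big)=2A\,\EE[\overline S_1]+2BC_1,
$$
where $C_1=\int_0^\infty\PP(T_u\le1)\,\ud u$ and $0<C_1\le\EE[\overline S_1]<\infty$. The values $A=\infty$ and $B=\infty$ are allowed.
\end{theorem}

\begin{remark}\rm
The proof also evaluates the constants:
\begin{equation}\label{eq:const}
\EE[\overline S_1]=\frac1{\Gamma(1+1/\alpha)\sin(\pi/\alpha)},\qquad
C_1=\frac{\alpha\sin(\pi/\alpha)}{2\,\Gamma(1+1/\alpha)} .
\end{equation}
\end{remark}

We need three lemmas. The first is deterministic and contains all of the geometry.

\begin{lemma}\label{lem:geom}
Let $K\subset\R$ be a bounded Borel set with $0\in K$, and let $D=\operatorname{diam}K$.
\begin{itemize}
\item[(i)] If $\Omega$ has finitely many components, then $\big|\Lambda(K)-AD-B|K|\big|\le c(\Omega)D^2$.
\item[(ii)] If $\Omega$ has at least $N$ components, then $\Lambda(K)\ge N|K|-c(\Omega,N)D^2$.
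\end{itemize}
\end{lemma}

\begin{proof}
For any $\delta>0$ both claims are trivial when $D\ge\delta$, since then $\Lambda(K)\le|\Omega|D^2/\delta^2$ and $|K|\le D\le D^2/\delta$. We may therefore assume that $D<\delta$, with $\delta$ chosen below. Put $p=\sup K\ge0$ and $q=\inf K\le0$.

(i) Let $\delta$ be the least distance between two points of $\partial\Omega$. If $x$ is lost, then $[x+q,x+p]$ contains a point $z\in\partial\Omega$, and only one because $p-q<\delta$. The lost points belonging to a given $z$ form, up to finitely many points, the set
\begin{itemize}
\item $(z-p,z)$, if $z$ is one of the $A$ right end points of $\tilde\Omega$;
\item $(z,z-q)$, if $z$ is one of the $A$ left end points of $\tilde\Omega$;
\item $z-K$, if $z$ is one of the $B$ points of $\partial^{ad}\Omega$.
\end{itemize}
Adding the measures gives $\Lambda(K)=A(p-q)+B|K|=AD+B|K|$.

(ii) Choose $N$ components and let $\delta$ be the length of the shortest. If $(a,b)$ is one of them, then $b-(K\cap(0,\infty))$ and $a-(K\cap(-\infty,0))$ are subsets of $(a,b)$, and they are disjoint because $a-q<b-p$. They consist of lost points and have total measure $|K|$. So $\Lambda(K)\ge N|K|$.
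\end{proof}

In the next two lemmas $\bZ$ is a symmetric L\'evy process in $\R$ with exponent $\phi$. The identity $|x|=\frac2\pi\int_0^\infty(1-\cos\xi x)\xi^{-2}\,\ud\xi$ gives
\begin{equation}\label{eq:abs}
\EE|Z_s|=\frac2\pi\int_0^\infty\big(1-e^{-s\phi(\xi)}\big)\frac{\ud\xi}{\xi^2}.
\end{equation}
The first lemma is Kac's formula, with the classical argument usually attributed to Dyson.

\begin{lemma}\label{lem:diam}
Assume that $\EE|Z_s|\le cs^\gamma$ for all $s>0$ and some $\gamma\in(0,1]$. Then
$$
\EE D^{\bZ}_t=\int_0^t\EE|Z_s|\,\frac{\ud s}s
\qquad\text{and}\qquad
\EE D^{\bZ}_{\ee_\lambda}=\frac2\pi\int_0^\infty\ln\Big(1+\frac{\phi(\xi)}\lambda\Big)\frac{\ud\xi}{\xi^2}.
$$
\end{lemma}

\begin{proof}
Let $h=t/n$, $W_k=Z_{kh}$, $M_k=\max_{0\le j\le k}W_j$ and $M'_{k-1}=\max_{1\le j\le k}(W_j-W_1)$. We have $M_k=M_{k-1}$ on $\{W_k\le0\}$, and $M_k=W_1+M'_{k-1}$ on $\{W_k>0\}$. A cyclic shift of the first $k$ increments shows that $(M'_{k-1},W_k)$ and $(M_{k-1},W_k)$ have the same law. Therefore
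$$
\EE M_k-\EE M_{k-1}=\EE[W_1;W_k>0]=\frac1k\,\EE[W_k;W_k>0]=\frac{\EE|W_k|}{2k}.
$$
Summing over $k\le n$ gives $2\EE M_n=\int_0^t s_n^{-1}\EE|Z_{s_n}|\,\ud s$, where $s_n=h\lceil s/h\rceil$. Let $n\to\infty$ along the powers of $2$. Then $M_n$ increases to $\overline Z_t$. The integrand is at most $cs^{\gamma-1}$, and it converges to $s^{-1}\EE|Z_s|$ because $\EE|Z_{s_n}-Z_s|\le ch^\gamma$. As $\EE D^{\bZ}_t=2\EE\overline Z_t$ by symmetry, the first formula follows.

It implies $\EE D^{\bZ}_{\ee_\lambda}=\int_0^\infty e^{-\lambda s}s^{-1}\EE|Z_s|\,\ud s$. For the second formula, insert \eqref{eq:abs} and use $\int_0^\infty e^{-\lambda s}(1-e^{-s\phi})s^{-1}\,\ud s=\ln(1+\phi/\lambda)$.
\end{proof}

\begin{lemma}\label{lem:range}
Assume that $\int_0^\infty(1+\phi(\xi))^{-1}\ud\xi<\infty$. Then
$$
\EE|K^{\bZ}_{\ee_\lambda}|=\Big(\frac1\pi\int_0^\infty\frac{\ud\xi}{1+\phi(\xi)/\lambda}\Big)^{-1}.
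$$
\end{lemma}

\begin{proof}
The characteristic function $(1+\phi/\lambda)^{-1}$ of $Z_{\ee_\lambda}$ is integrable. So $Z_{\ee_\lambda}$ has a continuous density $u$, and $u(0)$ is the expression in parentheses. Let $T$ be the first entrance time of $\bZ$ into $I=(y-\eps,y+\eps)$. By the strong Markov property and the lack of memory of $\ee_\lambda$,
$$
\int_Iu(z)\,\ud z=\EE\Big[\int_Iu(z-Z_T)\,\ud z\,;\ T\le\ee_\lambda\Big].
$$
Here $|z-Z_T|\le2\eps$, and $\{T\le\ee_\lambda\}=\{K^{\bZ}_{\ee_\lambda}\cap I\ne\emptyset\}$ almost surely. Dividing by $2\eps$ and letting $\eps\to0$, we find
$$
u(y)=u(0)\,\PP\big(y\in\operatorname{closure}(K^{\bZ}_{\ee_\lambda})\big).
$$
Integration in $y$ gives $1=u(0)\,\EE|K^{\bZ}_{\ee_\lambda}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r=\psi^{-1}(\lambda)$ and $\varphi_\lambda(\xi)=\varphi(r\xi)/\lambda$. By \eqref{eq:phi} and (R1), we have $\varphi\in\mathcal R_\alpha$ and $\varphi(r)/\lambda\to1$. Hence $\varphi_\lambda(\xi)\to\xi^\alpha$ for each $\xi>0$ as $\lambda\to\infty$.

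Fix $\beta\in(1,\alpha)$. By (R2), $\varphi(u)u^{-\beta}\le c\,\varphi(v)v^{-\beta}$ for $v\ge u\ge x_0$. With a larger $c$ this also holds for $0<u<x_0\le v$, since $\varphi(u)u^{-\beta}$ is bounded on $(0,x_0)$ by \eqref{eq:phi}. Together with the upper bound in (R2) for $\beta'=3$, this gives, for all large $\lambda$,
\begin{equation}\label{eq:dom}
\varphi_\lambda(\xi)\le c\,\xi^\beta\quad(0<\xi\le1),\qquad
c^{-1}\xi^\beta\le\varphi_\lambda(\xi)\le c\,\xi^3\quad(\xi\ge1).
\end{equation}

Lemmas \ref{lem:diam} and \ref{lem:range} apply to both $\bY$ and $\bS$, because $\EE|Y_s|\le\sigma s^{1/2}$, $\EE|S_s|=cs^{1/\alpha}$ and $\alpha>1$. Replace $\xi$ by $r\xi$ in the formulas for $\bY$. By \eqref{eq:dom} and dominated convergence, as $\lambda\to\infty$,
\begin{align}
r\,\EE D^{\bY}_{\ee_\lambda}&=\frac2\pi\int_0^\infty\ln(1+\varphi_\lambda(\xi))\frac{\ud\xi}{\xi^2}
\ \longrightarrow\ \frac2\pi\int_0^\infty\ln(1+\xi^\alpha)\frac{\ud\xi}{\xi^2}=\EE D^{\bS}_{\ee_1},\label{eq:limD}\\
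r\,\EE|K^{\bY}_{\ee_\lambda}|&=\Big(\frac1\pi\int_0^\infty\frac{\ud\xi}{1+\varphi_\lambda(\xi)}\Big)^{-1}
\ \longrightarrow\ \Big(\frac1\pi\int_0^\infty\frac{\ud\xi}{1+\xi^\alpha}\Big)^{-1}=\EE|K^{\bS}_{\ee_1}|.\label{eq:limK}
\end{align}
Both limits are positive and finite. By scaling, they equal $\Gamma(1+1/\alpha)$ times
$$
\EE D^{\bS}_1=2\EE[\overline S_1]\qquad\text{and}\qquad
\EE|K^{\bS}_1|=\int_\R\PP(T_u\le1)\,\ud u=2C_1,
$$
respectively. Since $|K^{\bS}_1|\le D^{\bS}_1$, we get $0<C_1\le\EE[\overline S_1]<\infty$. The functions $\EE D^{\bY}_t$ and $\EE|K^{\bY}_t|$ are nondecreasing in $t$, so (R3) with $g=\psi^{-1}$ yields
\begin{equation}\label{eq:two}
\psi^{-1}(1/t)\,\EE D^{\bY}_t\to2\EE[\overline S_1],\qquad
\psi^{-1}(1/t)\,\EE|K^{\bY}_t|\to2C_1\qquad(t\to0).
\end{equation}
Moreover $t\,\psi^{-1}(1/t)\to0$, because $1/\alpha<1$.

If $\Omega$ has finitely many components, then Lemma \ref{lem:geom}(i) and \eqref{eq:trunc} give
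\begin{equation}\label{eq:key}
|\Omega|-Q_\Omega(t)=A\,\EE D^{\bY}_t+B\,\EE|K^{\bY}_t|+O(t),
\end{equation}
and the theorem follows from \eqref{eq:two}. Otherwise Lemma \ref{lem:geom}(ii), \eqref{eq:trunc} and \eqref{eq:two} show that
$$
\liminf_{t\to0}\psi^{-1}(1/t)\big(|\Omega|-Q_\Omega(t)\big)\ge2NC_1\qquad\text{for every }N.
$$
The limit is then infinite, and so is $2A\,\EE[\overline S_1]+2BC_1$.
\end{proof}

To obtain \eqref{eq:const}, use $\int_0^\infty\xi^{s-1}(1+\xi^\alpha)^{-1}\ud\xi=\pi/(\alpha\sin(\pi s/\alpha))$ for $0<s<\alpha$. After an integration by parts, the case $s=\alpha-1$ shows that the limit in \eqref{eq:limD} is $2/\sin(\pi/\alpha)$. The case $s=1$ shows that the limit in \eqref{eq:limK} is $\alpha\sin(\pi/\alpha)$.

\subsection{Cauchy process}

The derivation of \eqref{eq:key} did not use regular variation, so \eqref{eq:key} holds for every symmetric L\'evy process. For the Cauchy process it gives the formula of \cite{GPS} with a remainder term. Some restriction on $\Omega$ is necessary here, as Section \ref{sec:ex} shows.

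\begin{proposition}\label{prop:cauchy}
If $\psi(\xi)=|\xi|$ and $\Omega$ has finitely many components, then
$$
|\Omega|-Q_\Omega(t)=\frac{2A}\pi\,t\ln(1/t)+O(t)\qquad(t\to0).
$$
\end{proposition}

\begin{proof}
Points are polar for the Cauchy process \cite[Chapter II]{Ber}. As the deleted jumps are independent of $\bY$, we get $e^{-mt}\EE|K^{\bY}_t|\le\EE|K^{\bX}_t|=0$.

Now apply \eqref{eq:abs} to $\bY$. By \eqref{eq:phi}, the integral over $(0,1)$ is $O(s)$, and replacing $\varphi(\xi)$ by $\xi$ on $(1,\infty)$ costs $O(s)$. Hence
$$
\EE|Y_s|=\frac{2s}\pi\int_s^\infty\frac{1-e^{-v}}{v^2}\,\ud v+O(s)=\frac2\pi\,s\ln(1/s)+O(s).
$$
Lemma \ref{lem:diam} and \eqref{eq:key} complete the proof.
\end{proof}

\section{Processes of bounded variation in $\R^d$}\label{sec:bv}

Here $X_t=bt+\sum_{s\le t}\Delta X_s$ is a L\'evy process of bounded variation in $\R^d$ with L\'evy measure $\nu$. (In the notation of \cite{GPS}, $b=-\gamma_0$.) Put
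$$
f(y)=|\{x\in\Omega:x+y\notin\Omega\}|=\tfrac12\|1_\Omega(\cdot+y)-1_\Omega\|_{L^1},
\qquad \Per_{\bX}(\Omega)=\int f\,\ud\nu .
$$
The function $f$ is bounded, continuous, even and subadditive. Assume that $b=0$ or that $\Omega$ has finite perimeter. Then $v=\lim_{t\downarrow0}f(tb)/t$ exists. It is $0$ if $b=0$. Otherwise, by \cite{Gal}, it equals $\frac12\|b\|V_{b/\|b\|}(\Omega)<\infty$, where $V_u(\Omega)$ is the total variation of the derivative of $1_\Omega$ in the direction $u$. Finally, let
$$
J(t)=\int_\Omega\PP_x(\tau_\Omega<t,\ X_{\tau_\Omega}\in\partial\Omega,\ X_t\in\Omega)\,\ud x .
$$

The next statement contains the formulas of \cite[Section 3]{GPS} for the upper and lower limits of $(|\Omega|-Q_\Omega(t))/t$. Subadditivity replaces the generator arguments of \cite{CG,GPS}. The last paragraph of the proof follows \cite{GPS}.

\begin{theorem}
Under the above assumptions,
$$
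\lim_{t\to0}\frac{|\Omega|-Q_\Omega(t)-J(t)}t=\Per_{\bX}(\Omega)+v\in[0,\infty].
$$
\end{theorem}

\begin{proof}
We have $|\Omega|-Q_\Omega(t)-J(t)=\EE f(X_t)+I(t)$, where $I(t)\ge0$ is defined like $J(t)$ with $X_{\tau_\Omega}\notin\overline\Omega$ in place of $X_{\tau_\Omega}\in\partial\Omega$.

Subadditivity and continuity give $f(X_t)\le f(tb)+\sum_{s\le t}f(\Delta X_s)$, and so
$$
\EE f(X_t)\le f(tb)+t\,\Per_{\bX}(\Omega).
$$
For the lower bound, let $\bZ$ be $\bX$ without its jumps of norm greater than $\eps$, and let $m_\eps$ be their rate. Keeping only the events that there is no such jump, or exactly one, in $[0,t]$, we get
$$
e^{m_\eps t}\,\EE f(X_t)\ge\EE f(Z_t)+t\int_{\|y\|>\eps}\EE f(Z_t+y)\,\nu(\ud y).
$$
The last integral tends to $\int_{\|y\|>\eps}f\,\ud\nu$ as $t\to0$. If $\Per_{\bX}(\Omega)=\infty$, letting $\eps\to0$ finishes the proof. If not, subadditivity also gives $\EE f(Z_t)\ge f(tb)-t\int_{\|y\|\le\eps}f\,\ud\nu$. Letting $t\to0$ and then $\eps\to0$, we conclude that $\EE f(X_t)/t\to\Per_{\bX}(\Omega)+v$.

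It remains to show that $I(t)=o(t)$ when $\Per_{\bX}(\Omega)<\infty$. Put
$$
g_s(z)=1_\Omega(z)\int1_{\{z+y\notin\overline\Omega\}}\,\PP_{z+y}(X_s\in\Omega)\,\nu(\ud y).
$$
An exit into the complement of $\overline\Omega$ occurs by a jump, and $X_{s-}=X_s\in\Omega$ for almost every $s<\tau_\Omega$. The strong Markov property and the compensation formula therefore give
$$
I(t)\le\int_0^t\!\int_{\R^d}\EE\,g_{t-s}(x+X_s)\,\ud x\,\ud s=\int_0^t\|g_s\|_{L^1}\,\ud s .
$$
By right continuity and dominated convergence, $\|g_s\|_{L^1}\to0$ as $s\to0$. The majorant is $1_\Omega(z)1_{\Omega^c}(z+y)$, whose integral is $\Per_{\bX}(\Omega)$.
\end{proof}

\section{Examples}\label{sec:ex}

\noindent 1. \textbf{Stable-like exponents.}
Suppose that $\psi(\xi)/|\xi|^\alpha\to1$ at infinity, with $\alpha\in(1,2]$. This includes stable, relativistic stable and truncated stable processes. By Theorem \ref{thm:main} and \eqref{eq:const},
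$$
\lim_{t\to0}\frac{|\Omega|-Q_\Omega(t)}{t^{1/\alpha}}
=\frac1{\Gamma(1+1/\alpha)}\Big(\frac{2A}{\sin(\pi/\alpha)}+B\alpha\sin(\pi/\alpha)\Big).
$$
For $\alpha=2$ this is $4(A+B)/\sqrt\pi$, the Brownian value.

\medskip
\noindent 2. \textbf{Accumulating components and the Cauchy process.}
The arXiv version of \cite{GPS} states the limit $2A/\pi$ for the Cauchy process and every open set of finite measure. This can fail when components accumulate. Take
$$
\Omega=(-1,1)\setminus\{0,\tfrac12,\tfrac13,\tfrac14,\dots\}.
$$
Then $\tilde\Omega=(-1,0)\cup(0,1)$, so $A=2$. But countable sets are polar, so $Q_\Omega=Q_{(-1,1)}$, and by Proposition \ref{prop:cauchy} the limit of $(|\Omega|-Q_\Omega(t))/(t\ln(1/t))$ is $2/\pi$ rather than $4/\pi$. Theorem \ref{thm:main} is not affected, since there infinitely many components always give an infinite limit. A related correction for processes of bounded variation is given in \cite{PX}.

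\end{document}
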